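\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section} \numberwithin{table}{section}

\title[Sums of powers in two bases]
{Sums of powers in two bases:\\ how small the density can get}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
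Let $\Phi(x)$ count the integers below $x$ which are sums of distinct powers of 3 and distinct powers of 4. Erd\H os conjectured that $\Phi(x)\gg x$. This was disproved in 2026, while the best lower bound has been $x^{1-o(1)}$.

We find the true size of the failure: the minimum of $\Phi(y)/y$ over $y\le x$ is $\exp(-\Theta(\log^*x))$, where $\log^*$ is the iterated logarithm. The lower bound holds for any two sets with missing digits in multiplicatively independent bases whose dimensions add up to more than 1. The same bound holds for sums of the corresponding Cantor sets, uniformly in the dilation.
\end{abstract}

\maketitle

\section{Introduction and summary}\label{sec:intro}

The additive interplay between two integer bases has been a recurring theme since Furstenberg's conjectures of the late 1960s. One of its simplest instances was proposed by Burr, Erd\H os, Graham and Li \cite{BEGL}. Let $A_3$ and $A_4$ be the sets of non-negative integers having only the digits 0 and 1 in base 3 and in base 4 respectively, and put
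\[
\Phi(x)=\#\bigl((A_3+A_4)\cap[0,x)\bigr).
\]
Since $\log2/\log3+\log2/\log4>1$, there are far more pairs than possible sums, and Erd\H os conjectured that $A_3+A_4$ has positive density. This is Problem~125 in the collection \cite{Bl}. The following is known:
\begin{enumerate}
\item $\Phi(x)\gg x^{0.965}$ (Melfi \cite{Me}) and $\Phi(x)\gg x^{0.97777}$ (Hasler and Melfi \cite{HM});
\item $\Phi(x)=x^{1-o(1)}$ (Glasscock, Moreira and Richter \cite{GMR2});
\item $\liminf\Phi(x)/x=0$. This was found in 2026 by a formal prover of Google DeepMind; see \cite{Bl}.
\end{enumerate}
So the conjecture is false, and the problem is to find how small the density can get. Our aim is to solve this problem.

All logarithms are to base 2. For $x\ge2$, let $\log^*x$ be the number of times one has to apply the logarithm to $x$ to reach a number not exceeding 1.

\begin{thm}\label{thm:erdos}
There are constants $c,C>0$ such that for all large $x$,
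\[
2^{-C\log^*x}\le\min_{1\le y\le x}\frac{\Phi(y)}y\le2^{-c\log^*x}.
\]
\end{thm}

The upper bound is just the argument behind (3) with the sizes recorded. The new part is the lower bound, which is a general fact. Let $p,q\ge2$ be integers with $\log p/\log q$ irrational, and let $\A\subset\{0,\dots,p-1\}$ and $\A'\subset\{0,\dots,q-1\}$ contain 0 and satisfy
\begin{equation}\label{eq:super}
\frac{\log\#\A}{\log p}+\frac{\log\#\A'}{\log q}>1.
\end{equation}
Denote by $A$ the set of non-negative integers with all base-$p$ digits in $\A$, and by $K$ the set of sums $\sum_{i\ge1}a_ip^{-i}$ with $a_i\in\A$. Define $A'$ and $K'$ likewise, using $q$ and $\A'$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is $C$ such that $\#\bigl((A+A')\cap[0,x)\bigr)\ge2^{-C\log^*x}\,x$ for all $x\ge2$.
\item For each compact set $I\subset\BR\setminus\{0\}$ there is $C$ such that for all $s\in I$ and $0<\de\le1/2$, the $\de$-neighbourhood of $K+sK'$ has Lebesgue measure at least $2^{-C\log^*(1/\de)}$.
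\end{enumerate}
For $p=3$, $q=4$ and $\A=\A'=\{0,1\}$, both bounds are optimal up to the value of $C$ (the second one for $I=[1/4,4]$).
\end{thm}

\begin{rmk}
Newhouse's gap lemma \cite{New} does not apply to these sets in general; for $p=3$, $q=4$ and the digits $0,1$ the product of the thicknesses is $1/2$. Peres and Shmerkin \cite{PS} showed that $\dim_H(K+sK')=1$ for every $s\ne0$, and the uniform version in \cite{GMR1} gives the bound $\de^{o(1)}$ in part (2). Nazarov, Peres and Shmerkin \cite{NPS} found that for $p=3$, $q=4$ the natural measure on $K+sK'$ is singular for a dense $G_\de$ set of $s$.
\end{rmk}

We measure by entropy how far a random element of the sumset is from being uniform at a given scale. Condition (\ref{eq:super}) lets us keep a small proportion of the digits in reserve, as in \cite{Sh}. In Section~\ref{sec:long} we show that these digits repair any sparse set of defective scales, unless there is a Diophantine obstruction. In Section~\ref{sec:short} we apply this to the {\it complement} of the sumset and conclude that almost all scales can be made very nearly uniform. In Section~\ref{sec:full} we show that among $n$ consecutive scales the obstruction survives in only $O(\log^*n)$ places.\footnote{The parameters used in the proof are listed in Table~\ref{table}.}

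\section{The set-up: scales, reserves and entropy}\label{sec:setup}

By $c,C,\dots$ we denote positive constants which may change from line to line. These and all implied constants depend on $p,q,\A,\A'$ only.

Fix $s>0$. For each $i\in\BZ$ we have two {\it positions}: one contributes an element of $p^{-i}\A$ to a sum, the other an element of $sq^{-i}\A'$. The largest contribution $w$ of a position is its {\it step}, and $\log(1/w)$ is its {\it level}. A {\it scale} is an integer, and $\D_b$ is the partition of $\BR$ into dyadic intervals of length $2^{-b}$.

Choose $M>200$ so large that (\ref{eq:super}) remains true after its left-hand side is multiplied by $1-200/M$, and put $P=p^M$, $Q=q^M$. For $1\le r\le200$, the $r$th {\it reserve} consists of the positions of both kinds with $i\equiv r\pmod M$. Its steps form two geometric progressions, with ratios $P$ and $Q$. {\it System} $r$, where $0\le r\le200$, consists of all positions except those in the reserves $r+1,\dots,200$.

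For an interval $W=[a,a+n)$, let $\Si_r(W)$ be the set of all sums of contributions from the positions of system $r$ with level in $W$. Thus $\Si_r(W)\subset[0,C2^{-a}]$. Let $\La_r(n)$ be the least $\lambda\ge0$ such that for all $s>0$ and $a\in\BZ$, the set $\Si_r([a,a+n))$ meets at least $2^{n-\lambda}$ intervals of $\D_{a+n}$.

\begin{thm}\label{thm:La}
We have $\La_{200}(n)\le C\log^*n$ for all $n\ge2$.
\end{thm}

This implies both lower bounds of Theorem~\ref{thm:main}. Indeed, for $s=1$ we have $\Si_{200}([-n,0))\subset(A+A')\cap[0,C2^n]$, which gives (1). If $s>0$ lies in $I$, then $\Si_{200}([a,a+n))\subset K+sK'$ for some $a$ depending only on $I$, which gives (2). For $s<0$ replace $\A'$ by $\max\A'-\A'$.

We rely on two known results. The first is a special case of the theorem of Baker and W\"ustholz \cite{BW}: if $|u|,|v|\le m$ and $1\le x,y\le H$ are integers, with $m,H\ge2$, then
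\begin{equation}\label{eq:baker}
P^uQ^vx/y=1\quad\text{or}\quad|P^uQ^vx/y-1|\ge2^{-C\log H\log m}.
\end{equation}
The second is \cite[Theorem~A]{GMR1}: if closed sets $K_0,K_0'\subset[0,1]$ are invariant under multiplication by $P$ and by $Q$ modulo 1 respectively, and their dimensions add up to at least 1, then for each $\gamma<1$ the $\gamma$-dimensional Hausdorff content of $\lambda K_0+\lambda'K_0'$ is bounded away from 0 for $\lambda,\lambda'$ in any compact subset of $\BR\setminus\{0\}$.

\begin{lemma}\label{lem:base}
We have $\La_0(n)=o(n)$.
\end{lemma}
\begin{proof}
Let $K_0\subset K$ and $K_0'\subset K'$ be given by setting all reserve digits equal to 0. By the choice of $M$, the quoted theorem applies to them. Take the least $u,v$ with $P^{-u},sQ^{-v}\le2^{-a}$. Each point of $P^{-u}K_0+sQ^{-v}K_0'$ is within $C2^{-a-n}$ of $\Si_0([a,a+n))$. Hence the latter set meets at least $c(\gamma)2^{\gamma n}$ intervals of $\D_{a+n}$, for every $\gamma<1$.
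\end{proof}

We use entropy between scales in the manner of Varj\'u \cite{Va}. All random variables are bounded, and those which we add together are independent. Let $h$ be the differential entropy, $H$ the Shannon entropy, and let $U$ be uniform on $[0,1]$. The letter $\e$, with or without an index, stands for a fair random bit. Put
\begin{gather*}
h_b(X)=h(X+2^{-b}U),\qquad g_b(X,w)=h_b(X+w\e)-h_b(X),\\
\de_b(X)=h_b(X)-h_{b+1}(X),\qquad\De_{\B}(X)=\sum_{b\in\B}\de_b(X),
\end{gather*}
where $\B$ is a set of scales. We use the same symbols for the law of $X$. The following facts are standard.

\smallskip\noindent(E1) We have $h_b(X)=H(X,\D_b)-b+O(1)$. In particular, if $X$ lies in an interval of length $O(2^{-a})$, then $\De_{[a,T)}(X)=T-a-H(X,\D_T)+O(1)$.

\smallskip\noindent(E2) We have $h_b(X+Y)\ge h_b(X)$ and (see \cite{KV,Ma})
\[
h_b(X+Y+Z)-h_b(X+Y)\le h_b(X+Z)-h_b(X).
\]
Since $2^{-b}U$ has the same law as $2^{-b-1}(U+\e)$, we have $\de_b(X)=g_{b+1}(X,2^{-b-1})$. So neither $g_b$ nor $\de_b$ increases when an independent variable is added to $X$.

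\smallskip\noindent(E3) If $f$ is the density of $X+2^{-b-1}U$, then $\de_b(X)$ is the Jensen--Shannon divergence of $f$ and $f(\cdot-2^{-b-1})$. Hence $0\le\de_b(X)\le\frac12\|f-f(\cdot-2^{-b-1})\|_1\le1$. Also, $\de_b$ is convex in the law of $X$. Extended to finite measures by homogeneity, it is subadditive.

\smallskip\noindent(E4) If a probability measure $\mu$ is a finite sum of measures $\mu_S$ with masses $p_S$, then $\sum_S\De_{[a,T)}(\mu_S)\le\De_{[a,T)}(\mu)+H((p_S))$. This is because the entropy of a mixture exceeds the average entropy of its components by an amount between 0 and $H((p_S))$.

\smallskip
Given a reserve, a scale $T$ and an interval $J$, we write
\[
Y_J=\sum_ww\e_w,\qquad\E_J(X)=\sum_wg_T(X,w),
\]
where $w$ runs over the steps of this reserve with level in $J$, one for each position. The next lemma lets us switch on the terms of $Y_J$ gradually.

\begin{lemma}\label{lem:flow}
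Let $J=[a,T)$. For any $X$ there is a non-increasing polynomial $G$ on $[0,1]$ with $G(0)\le\De_J(X)+C$ and $G(1)=\De_J(X+Y_J)$ which has the following property. Let $\alpha,\beta\ge0$, and suppose that $\De_J(X')\le\alpha+\beta\E_J(X')$ whenever $X'$ is $X$ plus some of the terms of $Y_J$. Then $G\le\alpha+C-\beta G'$ on $[0,1]$.
\end{lemma}
\begin{proof}
Include each step in a random set $\Theta$ independently with probability $t$, and put $X_\Theta=X+\sum_{w\in\Theta}w\e_w$. Define
\[
G(t)=h_a(X+Y_J)-\BE\,h_T(X_\Theta),
\]
the expectation being over $\Theta$. Since $Y_J=O(2^{-a})$, (E1) gives $G(t)\le\BE\,\De_J(X_\Theta)+C$. Differentiating (Russo's formula) and using (E2), we obtain
\[
-G'(t)=\sum_w\BE\,g_T(X_{\Theta\setminus\{w\}},w)\ge\BE\,\E_J(X_\Theta).
\]
All the claims follow.
\end{proof}

\section{Long range: repairing a sparse set of scales}\label{sec:long}

In this section one reserve is fixed. Let $w_1(b)$ and $w_2(b)$ be the smallest steps of level less than $b$ in its two progressions, and put $\omega(b)=w_1(b)/w_2(b)\asymp1$. For any two scales,
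\begin{equation}\label{eq:omega}
\omega(b)/\omega(b')=P^uQ^v,\qquad|u|\log P,\ |v|\log Q=|b-b'|+O(1).
\end{equation}
Let $d\ge1$ and $R\ge R_0$ be integers, where $R_0\ge6$ is a large constant. We call a scale $b$ {\it $(d,R)$-regular} if
\[
\|y\,\omega(b-3d)\|>2^{-Rd/2}\quad\text{for all integers }1\le y\le2^{8d}.
\]
Here $\|\cdot\|$ is the distance to the nearest integer.

\begin{lemma}\label{lem:gap}
If neither $b$ nor $b'$ is $(d,R)$-regular, then $|b-b'|\le Cd$ or $|b-b'|\ge2^{cR}$.
\end{lemma}
\begin{proof}
Both $\omega(b-3d)$ and $\omega(b'-3d)$ are within $2^{-Rd/2}$ of positive fractions with denominators at most $2^{8d}$. By (\ref{eq:omega}), $P^uQ^vx/y=1+O(2^{-Rd/2})$ for some $x,y\le C2^{16d}$. If $P^uQ^vx/y=1$, then $|u|,|v|\le Cd$, because $P$ and $Q$ are multiplicatively independent. Otherwise (\ref{eq:baker}) gives $R\le C\log(|b-b'|+2)$.
\end{proof}

The next lemma says that a defect at a regular scale is felt by the reserve digits in a certain range of coarser levels.

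\begin{lemma}\label{lem:range}
Let $b$ be $(d,R)$-regular, and put $J=[b-(R+3)d,\,b-3d)$. If $\mathcal C\subset[b,b+2d]$ is a set of scales less than $T$, then for any $X$,
\[
\De_{\mathcal C}(X)\le C2^{-d}+C\E_J(X).
\]
\end{lemma}
\begin{proof}
Let $Z=\sum_wwU_w$ be obtained from $Y_J$ by replacing each bit with a full digit, uniform on $\{0,\dots,P-1\}$ or on $\{0,\dots,Q-1\}$ as appropriate. (It is an auxiliary variable and need not lie in the sumset.)

1. Let $f$ be the density of $X+2^{-T}U$, let $f_i=f(\cdot-iw)$, and let $\bar f$ be the mean of $f_0,\dots,f_{m-1}$, where $m\in\{2,P,Q\}$. Since $t\ln t-t+1\asymp(\sqrt t-1)^2$ on $[0,m]$,
\[
h(\bar f)-h(f)=\frac1m\sum_i\int f_i\log\frac{f_i}{\bar f}\asymp\sum_i\bigl\|\sqrt{f_i}-\sqrt{\smash[b]{\bar f}}\bigr\|_2^2\asymp\bigl\|\sqrt{f_0}-\sqrt{f_1}\bigr\|_2^2.
\]
In the last step we used that $\bar f$ lies between the least and the greatest of the $f_i$. Thus a full digit adds at most $C$ times as much entropy as a bit, and by (E2),
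\begin{equation}\label{eq:compare}
h_T(X+Z)-h_T(X)\le C\E_J(X).
\end{equation}

2. Write $w_i=w_i(b-3d)$. Then $Z=w_1U_1+w_2U_2$, where each $U_i$ is uniform on $\asymp2^{Rd}$ consecutive integers. By Dirichlet's theorem there are coprime $x,y$ with $1\le y\le2^{Rd/2}$ and $|yw_1/w_2-x|\le2^{-Rd/2}$. Regularity forces $y>2^{8d}$. The numbers $uw_1/w_2$ with $0\le u<y$ are $2/y$-dense modulo 1. So for $b'\in\mathcal C$ there are integers $u,v=O(2^{Rd/2})$ with
\[
|uw_1+vw_2-2^{-b'-1}|\le C2^{-b-5d}.
\]
Hence a shift by $2^{-b'-1}$ changes the law of $Z+2^{-b'-1}U$ by $O(2^{-Rd/2}+2^{-3d})$ in total variation. By (E3), $\De_{\mathcal C}(Z)\le C2^{-d}$.

3. We may assume that $\mathcal C\ne\emptyset$, so $b<T$. Then
\[
h_T(X+Z)-h_T(X)=\bigl(h_b(X+Z)-h_b(X)\bigr)+\sum_{b\le b'<T}\bigl(\de_{b'}(X)-\de_{b'}(X+Z)\bigr).
\]
By (E2), every term is non-negative, and the right-hand side is at least $\De_{\mathcal C}(X)-\De_{\mathcal C}(Z)$. Now apply (\ref{eq:compare}).
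\end{proof}

As in Stewart's work on digits in two bases \cite{St}, we use many ranges of rapidly growing length. Given integers $d_1$ and $R$, put
\[
d_{t+1}=10Rd_t,\quad t\ge1.
\]
The difficulty is that the ranges of different scales overlap.

\begin{prop}\label{prop:rate}
Let $\B\subset[a+d_{k+1},T')$ be a set of at most $B$ scales, where $T'\le T$ and $k\ge4\log(2B)$. Suppose that each $b\in\B$ is $(d_t,R)$-regular for at least half of the indices $t\le k$. Then for any $X$,
\[
\De_\B(X)\le CB2^{-d_1}+\frac{C\log(2B)}k\,\E_{[a,T')}(X).
\]
\end{prop}
\begin{proof}
For real $x$, let $\nu_t(x)=\#(\B\cap[x-d_t,x+d_t])$. Call $b\in\B$ {\it $t$-good} if it is $(d_t,R)$-regular and $\nu_{t+1}(b)<2\nu_t(b)$. Since $\nu_t(b)$ can double at most $\log B$ times, each $b\in\B$ is $t$-good for at least $k/4$ values of $t\le k$.

If $b$ is $t$-good and $2d_t<|x-b|\le d_{t+1}-d_t$, then $\nu_t(x)+\nu_t(b)$ is at most $\nu_{t+1}(b)$ and at most $\nu_{t+1}(x)$. Therefore
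\begin{equation}\label{eq:double}
\nu_t(x)<\nu_t(b)\quad\text{and}\quad\nu_{t+1}(x)>2\nu_t(x).
\end{equation}
By the first inequality and symmetry, such an $x$ cannot be $t$-good. So the $t$-good scales fall into groups of diameter at most $2d_t$, more than $d_{t+1}-d_t$ apart. Apply Lemma~\ref{lem:range} to each group, with $b$ its least element and $d=d_t$, and add up the results over all groups and all $t\le k$.

For a fixed $t$ the ranges $J$ are disjoint. If a level $x$ lies in one of them, then the second inequality in (\ref{eq:double}) holds, and for a given $x$ this happens for at most $\log(2B)$ values of $t$. Thus
\[
\tfrac k4\De_\B(X)\le CkB2^{-d_1}+C\log(2B)\,\E_{[a,T')}(X).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:repair}
Let $B\ge2$, $d_1=B$ and $k=\lceil C_1\log^2B\rceil$, where $C_1$ is a large constant. Let $\B\subset[a+d_{k+1},T)$ consist of at most $B$ scales, each $(d_t,R)$-regular for all $t\le k$. Then for any $X$,
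\[
\De_{[a,T)}(X+Y_{[a,T)})\le\De_{[a,T)\setminus\B}(X)+C.
\]
\end{cor}
\begin{proof}
By Proposition~\ref{prop:rate} and (E2), Lemma~\ref{lem:flow} applies with $\alpha=\De_{[a,T)\setminus\B}(X)+C$ and $\beta=1/\log B$. As $G(0)\le\alpha+B+C$, Gronwall's inequality gives $G(1)\le\alpha+C+Be^{-1/\beta}$.
\end{proof}

\section{Short range: filling the holes}\label{sec:short}

Throughout this section $n$ is large, and
\[
\ell=\lceil C_0\log n\rceil,\quad L=\log\log n,\quad D=\ell\lceil2^{L^4}\rceil,\quad N=\ell\lceil2^{L^{10}}\rceil,
\]
where $C_0\ge10$ is a large constant. We also fix an integer $j$ with $(\log n)^{1/10}\le j\le\ell$. Note that $j$ exceeds any fixed power of $\log N$.

A step $w$ {\it detects} a frequency $\xi$ if $\|\xi w\|\ge1/(4PQ)$. We call a scale $b$ {\it exceptional} if, for some reserve, one of the following holds:
\begin{enumerate}
\item some $\xi\in[2^b,2^{b+1})$ is detected by fewer than $j$ steps with level in $[b-\ell,b)$;
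\item $b$ is not $(d,\ell)$-regular for some $d\le N$.
\end{enumerate}
Corollary~\ref{cor:repair}, with $R=\ell$, will be applied to non-exceptional scales in two cases:
\begin{equation}\label{eq:cases}
B=\lceil\log^4n\rceil,\ \ d_{k+1}=2^{O(L^3)}\le D;\qquad\quad B=2D,\ \ d_{k+1}=2^{O(L^9)}\le N.
\end{equation}

\begin{lemma}\label{lem:rare}
Among any $n$ consecutive scales, at most $CN^2(C\ell/j)^{2j}$ are exceptional.
\end{lemma}
\begin{proof}
Since $2^{c\ell}>n$, Lemma~\ref{lem:gap} shows that (2) holds for at most $CN^2$ of them.

For (1) we use the argument of Erd\H os \cite{Er} and Kahane \cite{Ka}. Let $x=\xi w_1(b)\in[1,2P]$, and let $k_i$ be an integer nearest to $xP^i$, for $0\le i<\lfloor\ell/\log P\rfloor$. We always have $|k_{i+1}-Pk_i|\le P$, and $k_{i+1}=Pk_i$ unless $P^iw_1(b)$ detects $\xi$. So there are at most $(C\ell/j)^j$ possible sequences $(k_i)$, and each determines $x$ to within $C2^{-\ell}$. The same holds for $\xi w_2(b)$. Hence $\omega(b)$ lies in one of $(C\ell/j)^{2j}$ intervals of length $C2^{-\ell}$ which do not depend on $b$.

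If $\omega(b)$ and $\omega(b')$ lie in the same interval and $|b-b'|\le n$, then (\ref{eq:omega}) and (\ref{eq:baker}) force $u=v=0$, as $C_0$ is large. Thus each interval accounts for $O(1)$ scales.
\end{proof}

Let $u_T$ denote the uniform distribution on $[0,2^{-T}]$.

\begin{lemma}\label{lem:L2}
There is a constant $\theta>0$ with the following property. Suppose no scale in $[a,T+\ell)$ is exceptional, and let $\sigma$ be the law of $Y_{[a,T+\ell)}$ for some reserve. Let $\mu$ be a measure of mass at most 1 on an interval of length $O(2^{-a})$, with $\mu(I)\le2^{4\theta j+a-T}$ for all $I\in\D_T$. Then the density $f$ of $\mu*\sigma*u_T$ satisfies
\[
\|f-f(\cdot-t)\|_1\le2^{-\theta j},\quad|t|\le2^{-a-2\ell}.
\]
In particular, $\de_{T-1}(\mu*\sigma)\le2^{-\theta j}$ if $T\ge a+2\ell$.
\end{lemma}
\begin{proof}
The density $\phi$ of $\mu*u_T$ satisfies $\|\phi\|_2^2\le\|\phi\|_\infty\le2^{4\theta j+a+1}$. The Fourier transform of $f-f(\cdot-t)$ is $\hat\phi(\xi)\hat\sigma(\xi)(1-e^{-2\pi it\xi})$.

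If $|\xi|<2^{a+\ell}$, then the last factor is $O(2^{-\ell})$. If $2^{a+\ell}\le|\xi|<2^{T+\ell}$, then $\xi$ is detected by at least $j$ steps, so $|\hat\sigma(\xi)|=\prod_w|\cos\pi\xi w|\le2^{-c_1j}$ with a constant $0<c_1\le1/2$. Finally, multiplying $\mu$ by a character does not increase $\|\mu*u_T\|_2$, so the integral of $|\hat\mu|^2$ over any interval of length $2^T$ is $O(\|\phi\|_2^2)$. Since $|\hat u_T(\xi)|\le2^T/|\xi|$, the integral of $|\hat\phi|^2$ over $|\xi|\ge2^{T+\ell}$ is $O(2^{-\ell}\|\phi\|_2^2)$.

Altogether $\|f-f(\cdot-t)\|_2\le C2^{-c_1j}\|\phi\|_2$. This function is supported in an interval of length $O(2^{-a})$, so its $L^1$ norm is at most $C2^{(2\theta-c_1)j}$. Take $\theta=c_1/4$.
\end{proof}

We now combine the two mechanisms. Small defects are removed by Lemma~\ref{lem:L2}. Large defects occur at few scales, and once we condition on which these are, Corollary~\ref{cor:repair} removes them too.

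\begin{lemma}\label{lem:round}
Let $T-a\in(D,2N]$ be a multiple of $\ell$, and suppose no scale in $[a,T+\ell)$ is exceptional. Let $\sigma,\sigma'$ be the laws of $Y_{[a,T+\ell)}$ for two reserves. Let $\mu$ be a probability measure on an interval of length $O(2^{-a})$, with density at most $n^{10}2^a$ and with $\De_{[a,a+D)}(\mu)=O(1)$. Then
\[
\De_{[a,T)}(\mu*\sigma*\sigma')\le C\log N+j^{-1/2}\De_{[a,T)}(\mu).
\]
\end{lemma}
\begin{proof}
Write $\De=\De_{[a,T)}$; by (E1), $\De(\mu)\le10\log n+C$. Let $I_b(x)$ be the interval of $\D_b$ containing $x$. For $z\in\{a+D,a+D+\ell,\dots,T-\ell\}$ put
\[
\rho_z(x)=2^{3\ell}\,\frac{\mu(I_{z+\ell}(x))}{\mu(I_{z-2\ell}(x))},\qquad E_z=\{x:\rho_z(x)>2^{\theta j}\}.
\]
On each interval of $\D_{z-2\ell}$ of positive mass, $\rho_z$ has Lebesgue mean 1. As $\rho\ln\rho-\rho+1\ge0$, it follows that
\[
cj\,\mu(E_z)\le\int\log\rho_z\,d\mu=3\ell-H(\mu,\D_{z+\ell}\,|\,\D_{z-2\ell}).
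\]
By the chain rule and (E1), the right-hand sides add up to at most $3\De(\mu)+C$. Hence the random set $S(x)=\{z:x\in E_z\}$, with $x$ distributed according to $\mu$, satisfies
\begin{equation}\label{eq:HS}
\BE\,\#S\le C(\De(\mu)+1)/j,\qquad H(S)\le(\BE\,\#S+1)\log(2N).
\end{equation}
Let $\mu_S$ be the restriction of $\mu$ to $\{x:S(x)=S\}$, let $p_S$ be its mass, and put $\B(S)=\bigcup_{z\in S}[z,z+\ell)$.

\medskip\noindent\textbf{Step 1:} the scales outside $\B(S)$. Put
\[
\gamma_b=\sum_S\de_b(\mu_S*\sigma)-\de_b(\mu*\sigma).
\]
By (E3) and (E4), $\gamma_b\ge0$ and $\sum_{a\le b<T}\gamma_b\le H(S)$. Let $b\in[z,z+\ell)$. By subadditivity,
\[
\sum_{S\not\ni z}\de_b(\mu_S*\sigma)\le\gamma_b+\de_b(\mu|_{\BR\setminus E_z}*\sigma).
\]
For each $I\in\D_{z-2\ell}$ of positive mass, the measure $\mu|_{I\setminus E_z}/\mu(I)$ satisfies the hypotheses of Lemma~\ref{lem:L2}, with $z-2\ell$ and $b+1$ in place of $a$ and $T$. So by (E2) and subadditivity, the last term is at most $2^{-\theta j}$. Summing over $b$, and using the assumption on $[a,a+D)$, we obtain
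\begin{equation}\label{eq:soft}
\sum_S\De_{[a,T)\setminus\B(S)}(\mu_S*\sigma)\le H(S)+2N2^{-\theta j}+C\le H(S)+C.
\end{equation}

\medskip\noindent\textbf{Step 2:} the scales in $\B(S)$. If $\#S\le\log^2n$, then $\#\B(S)\le\log^4n$. By Corollary~\ref{cor:repair} and (\ref{eq:cases}),
\[
\De(\mu_S*\sigma*\sigma')\le\De_{[a,T)\setminus\B(S)}(\mu_S*\sigma)+Cp_S.
\]
The remaining $S$ have total probability $O(1/\log n)$, by (\ref{eq:HS}). For these the bound on the density gives $\De(\mu_S)\le p_S(10\log n+\log(1/p_S)+C)$, so together they contribute at most $H(S)+C$.

By subadditivity and (\ref{eq:soft}), $\De(\mu*\sigma*\sigma')\le2H(S)+C$. It remains to apply (\ref{eq:HS}) and the inequality $C\log N\le\sqrt j$.
\end{proof}

\begin{lemma}\label{lem:block}
Suppose that $\La_r(\ell)\le\theta j$ and that no scale in $[a,a+2N)$ is exceptional. Choose any 43 reserves outside system $r$. Then there is a random sum $V$ with
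\[
\de_b(V)\le n^{-2}\quad\text{for }a+D+4\ell\le b<a+N+D+4\ell
\]
which uses only the positions of system $r$ with level in $[a,a+N)$ and the positions of the chosen reserves with level in $[a,a+2N)$.
\end{lemma}
\begin{proof}
Put $T=a+N+D+5\ell$. Let $Y^1,Y^2,Y^3$ be the variables $Y_{[a,T+\ell)}$ for three of the chosen reserves.

\medskip\noindent\textbf{Step 1:} a fairly large set of sums. For $z\in\{a,a+\ell,\dots,a+N-\ell\}$, pick one point of $\Si_r([z,z+\ell))$ in each interval of $\D_{z+\ell}$ which this set meets. Let $X_z$ be uniform on these points, and let $X=\sum_zX_z$. By (E1) and (E2), $\De_{[a,a+2\ell)}(X)\le2\theta j+C$.

Let $z\ge a+2\ell$. The interval of $\D_{z+\ell}$ containing $X_{z-2\ell}+X_{z-\ell}+X_z$ determines the three summands, one after another, up to $O(1)$ choices. So each such interval has probability at most $C2^{3\theta j-3\ell}$. Lemma~\ref{lem:L2} and (E2) give $\de_b(X+Y^1)\le2^{-\theta j}$ for $b\in[z,z+\ell)$. Thus $\De_{[a,a+N)}(X+Y^1)\le2\theta j+C$.

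By Corollary~\ref{cor:repair} with $\B=[a+N,T)$, see (\ref{eq:cases}),
\[
\De_{[a,T)}(X+Y^1+Y^2)\le2\theta j+C.
\]
Hence the values of $X+Y^1+Y^2$ meet at least $c2^{T-a-2\theta j}$ intervals of $\D_T$.

\medskip\noindent\textbf{Step 2:} an interval which is mostly covered. Pick one value in each of these intervals, and let $X'$ be uniform on the points picked. Let $F$ be the set of values of $X'+Y^3$, let $F^+$ be its closed $2^{-T}$-neighbourhood, and let $f$ be the density of $X'+Y^3+2^{-T}U$.

Put $a'=a+3\ell$ and fix a large integer constant $C_2$. By Lemma~\ref{lem:L2}, $f$ differs by at most $2^{1-\theta j}$ in $L^1$ from the function obtained by averaging it over each interval of $\D_{a'-C_2}$. Since $f$ vanishes off $F^+$, there is $I_0\in\D_{a'-C_2}$ with
\begin{equation}\label{eq:I0}
|I_0\setminus F^+|\le2^{1-\theta j}|I_0|.
\end{equation}

\medskip\noindent\textbf{Step 3:} an interval which is almost entirely covered. Let $Y$ be the sum of the variables $Y_{[a',T+\ell)}$ for the remaining 40 reserves, and let $\Y$ be its set of values. Let $E$ be the set of points at distance more than $2^{1-T}$ from $F+\Y$. Let $I_1\in\D_{a'}$ contain the midpoint of $I_0$. As $C_2$ is large,
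\begin{equation}\label{eq:inclusion}
(I_1\cap E)-\Y+[0,2^{-T}]\subset I_0\setminus F^+.
\end{equation}
We claim that $|I\cap E|<n^{-10}|I|$ for some $I\in\D_{a'+D}$ contained in $I_1$.

Suppose not. Choose such an interval $I$ uniformly at random, and then a point $X''$ uniformly in $I\cap E$. The law of $X''$ satisfies the hypotheses of Lemma~\ref{lem:round} with $a'$ in place of $a$, and these persist as we add the summands of $Y$. Initially $\De_{[a',T)}(X'')\le11\log n\le11j^{10}$, so twenty applications of that lemma give
\[
\De_{[a',T)}(X''+Y)\le C\log N.
\]
The law of $-Y$ is a translate of that of $Y$. Hence $h_T(X''-Y)\ge-a'-C\log N$, and the support of $X''-Y+2^{-T}U$ has measure at least $2^{-a'}N^{-C}$. This contradicts (\ref{eq:I0}) and (\ref{eq:inclusion}), and the claim is proved.

\medskip\noindent\textbf{Step 4:} conclusion. Let $V'$ be uniform on the interval $I$ just found, and let $V$ be a point of $F+\Y$ nearest to $V'$. Then $|V-V'|\le2^{1-T}$ with probability at least $1-n^{-10}$. Comparing $V+2^{-b-1}U$ with $V'+2^{-b-1}U$, we get from (E3)
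\[
\de_b(V)\le C\bigl(n^{-10}+2^{b-T}+2^{a'+D-b}\bigr),
\]
which is at most $n^{-2}$ in the stated range.
\end{proof}

\begin{prop}\label{prop:short}
For all large $n$ and every interval $W$ of at most $n$ scales, there is a random variable $V$ with values in $\Si_{180}(W)$ such that $\de_b(V)\le n^{-2}$ for all but at most $2^{(\log n)^{1/5}}$ scales $b\in W$.
\end{prop}
\begin{proof}
Let $r\in\{0,90\}$, and suppose that $\La_r(\ell)\le\theta j$. Apply Lemma~\ref{lem:block} to each $a\in N\BZ$ such that $[a,a+2N)$ lies in $W$ and contains no exceptional scale. Use one set of 43 reserves for even $a/N$ and a disjoint set for odd $a/N$, all numbered between $r+1$ and $r+90$. No position is used twice, so the sum $V$ of the resulting independent variables lies in $\Si_{r+90}(W)$. By (E2) and Lemma~\ref{lem:rare}, $\de_b(V)\le n^{-2}$ for all but
\begin{equation}\label{eq:count}
CN^3(C\ell/j)^{2j}
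\end{equation}
scales $b\in W$. By (E1), the quantity (\ref{eq:count}), with a larger $C$, is then also an upper bound for $\La_{r+90}(n)$.

We use this twice. First take $r=0$ and $j=\lceil\eta\ell\rceil$ with a fixed $\eta\in(0,1)$, which is allowed for large $n$ by Lemma~\ref{lem:base}. Since $N=n^{o(1)}$ and $\eta$ is arbitrary, we obtain $\La_{90}(n)\le n^{o(1)}$. Consequently $\La_{90}(\ell)\le(\log n)^{o(1)}$, so we may take $r=90$ and $j=\lceil(\log n)^{1/10}\rceil$. Now (\ref{eq:count}) is at most $2^{(\log n)^{1/5}}$.
\end{proof}

\section{Full range: the iterated logarithm}\label{sec:full}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:La}]
We count scales from the left end of the given interval, so that it becomes $[0,n)$, and put $m=\log^*n$ and $T=n$. Regularity, $Y_J$ and $\E_J$ refer to reserve 200. Let $i_0$ be a large constant. Put $n_i=2^{2^i}$, and for $i>i_0$ use the parameters
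\[
R_i=\bigl\lceil2^{2^{i/5}}\bigr\rceil,\quad k_i=\lceil2^{7i/10}\rceil,\quad d_1=n_{i-3},\quad d_{t+1}=10R_id_t.
\]
Then $d_{k_i+1}\le n_{i-2}$.

Let $F_i$ be the set of scales which fail to be $(d_t,R_i)$-regular for more than half of the indices $t\le k_i$. Two elements of $F_i$ fail for a common $t$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:Fi}
b,b'\in F_i\quad\Longrightarrow\quad|b-b'|<n_{i-1}\ \text{ or }\ |b-b'|\ge2^{cR_i}>n_i.
\end{equation}

\medskip\noindent\textbf{Step 1:} a partition of the scales. For each $l>i_0$ put $J_{l,l}=[n_{l-1},n_l)\cap[0,n)$. For $i=l,l-1,\dots,i_0+1$, let $J_{l,i-1}$ be the smallest interval of scales containing $F_i\cap J_{l,i}$; it may be empty. By (\ref{eq:Fi}) and induction, $J_{l,i}$ has at most $n_i$ scales. The set $J_{l,i}\setminus J_{l,i-1}$ consists of at most two intervals, which we call {\it windows of rank $i$}. They are disjoint from $F_i$.

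We claim that for each $i\ge i_0$, only $O(m)$ of the intervals $J_{l,i}$ are non-empty. Indeed, suppose that $J_{l,i}$ and $J_{l',i}$ are non-empty, where $i<l\le l'-2$. Then $J_{l,l-1}$ and $J_{l',l-1}$ are non-empty, so $F_l$ meets both $[n_{l-1},n_l)$ and $[n_{l'-1},n_{l'})$. By (\ref{eq:Fi}), $n_{l'}\ge2^{cR_l}$, that is,
\[
l'\ge2^{l/5}-C.
\]
So these indices grow like a tower of exponentials, and the claim follows.

Thus there are $O(m)$ windows of each rank. The scales belonging to no window lie in $[0,n_{i_0})$ or in some $J_{l,i_0}$, so there are $O(m)$ of them.

\medskip\noindent\textbf{Step 2:} the defective scales. For each window $W$ of rank $i$, apply Proposition~\ref{prop:short} with $n_i$ in place of $n$. We obtain a variable $V_W$ and a set $\B_W\subset W$ of at most $R_i$ scales such that $\de_b(V_W)\le n_i^{-2}$ on $W\setminus\B_W$. Let $V\in\Si_{180}([0,n))$ be the sum of all the $V_W$, and let $\B_i$ be the union of the sets $\B_W$ of rank $i$. The scales of $[0,n)$ outside $\bigcup_i\B_i$ contribute at most $Cm+Cm\sum_i1/n_i=O(m)$ to $\De_{[0,n)}(V)$.

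If $W\subset J_{l,i}$ has rank $i$, then Proposition~\ref{prop:rate} applies to $\B_W$. For any $X$ it gives
\[
\De_{\B_W}(X)\le1/n_i+C2^{-i/2}\,\E_{[n_{l-2},n_l)\cap[0,n)}(X).
\]
For a fixed $i$, each step occurs on the right for at most four windows. Hence
\[
\De_{\B_i}(X)\le Cm/n_i+C2^{-i/2}\,\E_{[0,n)}(X).
\]
Now fix $i>i_0$. We use the last bound for the ranks $i'\ge i$, and the trivial bound $\De_{\B_{i'}}(X)\le\#\B_{i'}\le CmR_{i'}$ for the ranks $i'<i$. It follows that whenever $X$ is the sum of $V$ and an independent variable,
\begin{equation}\label{eq:family}
\De_{[0,n)}(X)\le CmR_i+C2^{-i/2}\,\E_{[0,n)}(X).
\end{equation}

\medskip\noindent\textbf{Step 3:} the last reserve. Let $G$ be the function given by Lemma~\ref{lem:flow} for $V$ and $J=[0,n)$, and put $u=G/m$. By (\ref{eq:family}),
\[
u\le CR_i-C2^{-i/2}u'\quad\text{for all }i>i_0.
\]
If $u(t)$ exceeds a large constant $u_0$, take the greatest $i$ with $CR_i\le u(t)/2$. Then $2^{i/5}\ge c\log u(t)$, and so
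\[
-u'(t)\ge c\,u(t)\log^2u(t).
\]
Suppose that $u(1)>u_0$. Since $u$ is non-increasing, this inequality holds on all of $[0,1]$. It says that $(1/\log u)'\ge c$, whence $\log u(1)\le1/c$.

In either case $u(1)\le C$, that is, $\De_{[0,n)}(V+Y_{[0,n)})\le Cm$. The variable $V+Y_{[0,n)}$ takes values in $\Si_{200}([0,n))$, so (E1) completes the proof.
\end{proof}

\subsection{The upper bound}
Here $p=3$, $q=4$ and $\A=\A'=\{0,1\}$. The following lemma is the argument recorded in \cite{Bl}, with an explicit bound. Near-coincidences between powers of 3 and 4 are also the source of singularity in \cite{NPS}.

\begin{lemma}\label{lem:drop}
For each integer $y\ge1$ there is an integer $z$ with $100\le z\le3^{1000y}$ and $\Phi(zy)\le0.9\,z\,\Phi(y)$.
\end{lemma}
\begin{proof}
By Dirichlet's theorem there are positive integers $u\le1000y$ and $v$ such that, with $z=\min(3^u,4^v)$, both $3^u$ and $4^v$ are at most $z(1+1/(100y))$. They are distinct integers, so $z\ge100$.

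Any element of $A_3+A_4$ has the form $3^ua+4^vb+e$, where $a\in A_3$, $b\in A_4$ and $0\le e<3^u/2+4^v/3$. If it is less than $zy$, then $a+b<y$, and the element exceeds $z(a+b)$ by a non-negative integer not larger than
\[
\tfrac1{100}\,z+\tfrac56\cdot\tfrac{101}{100}\,z<0.86\,z.
\]
There are $\Phi(y)$ values of $a+b$, and each yields at most $0.86z+1\le0.9z$ elements.
\end{proof}

Starting from $y_0=1$, we obtain an increasing sequence with $\Phi(y_k)\le0.9^ky_k$ and $y_{k+1}\le y_k3^{1000y_k}$. Thus $\log^*y_k\le2k+C$. Given a large $x$, the last $y_k$ not exceeding $x$ has $k\ge\frac12\log^*x-C$. This proves the upper bound in Theorem~\ref{thm:erdos}, and with it the optimality of Theorem~\ref{thm:main}(1).

For part (2), take this $y=y_k$ for $x=1/\de$, choose $3^u,4^v\in(y/8,y/2]$, and put $s=4^v/3^u\in[1/4,4]$. Then
\[
3^u(K+sK')\subset\bigl((A_3+A_4)\cap[0,y)\bigr)+[0,1].
\]
So the $\de$-neighbourhood of $K+sK'$ has measure at most $C\cdot0.9^k$. The proofs of Theorems~\ref{thm:erdos} and~\ref{thm:main} are complete.

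\section{Summary and open questions}

For sets with missing digits in two independent bases whose dimensions add up to more than 1, we now have the following picture:
\begin{itemize}
\item Over any $n$ consecutive scales the sumset loses at most $O(\log^*n)$ bits of entropy, whatever the dilation.
\item For the bases 3 and 4 with the digits 0 and 1, a loss of this order does occur.
\item In particular, Erd\H os's conjecture fails by a factor which tends to infinity along a sequence, but more slowly than any fixed iterate of the logarithm.
\end{itemize}

Our method leaves several questions unanswered:
\begin{itemize}
\item Does $(\log^*x)^{-1}\log\min_{y\le x}(\Phi(y)/y)$ have a limit as $x\to\infty$?
\item For which pairs of digit sets is the lower density of $A+A'$ equal to zero?
\item Does Theorem~\ref{thm:main} extend to three or more pairwise independent bases, when only the sum of all the dimensions exceeds 1?
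\end{itemize}

\begin{table}[ht]
\centerline{
\begin{tabular}{c|c|l}
symbol & size & role\\
\hline $M$ & constant & spacing of the positions in a reserve\\
\hline $\ell$ & $C_0\log n$ & length over which a frequency is tested\\
\hline $j$ & from $(\log n)^{1/10}$ to $\ell$ & number of steps detecting it\\
\hline $D$ & $\ell\,2^{(\log\log n)^4}$ & overlap of consecutive blocks\\
\hline $N$ & $\ell\,2^{(\log\log n)^{10}}$ & length of a block in Lemma~\ref{lem:block}\\
\hline $n_i$ & $2^{2^i}$ & maximal length of a window of rank $i$\\
\hline $R_i$, $k_i$ & $2^{2^{i/5}}$, $2^{7i/10}$ & ratio and number of its ranges
\end{tabular}}
\vskip0.5truecm
\caption{The parameters of the proof.}\label{table}
\end{table}

\end{document}
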